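\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{Ass}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\osc}{\mathrm{osc}}

\title{Relative entropy under a query budget\\ for the continuous random energy model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately, in relative entropy, the Gibbs measure of the continuous
random energy model of depth $N$ can be sampled with $Ne^L$ queries, where $L\to\infty$.
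For the Gaussian branching random walk and $L=o((N/\log N)^{1/2})$, the smallest relative
entropy is asymptotic to $(\beta/\beta_c)\pi^2\log 2\cdot N/L^2$ when $\beta>\beta_c$.
At $\beta=\beta_c$ the constant drops by a factor of four, and in a window of width $1/L$
around $\beta_c$ it is given by an explicit eigenvalue. We also obtain the formula for
inhomogeneous variances, up to the hardness threshold, when $L=o((N/\log N)^{1/3})$.
In these ranges, this answers questions of Ho and of Lee and Wu on the trade-off between
running time and accuracy. The lower bound allows arbitrary adaptive linear measurements
of the disorder.
\end{abstract}

\section{Introduction}

\subsection{The continuous random energy model}

Let $\T$ be the binary tree of depth $N$, with root $e$. For $x\in\T$, we write $|x|$ for
its generation and $x_k$ for its ancestor in generation $k$. Let $G=(G_x)_{x\neq e}$ be
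independent standard Gaussian variables. Given $\sigma_1,\ldots,\sigma_N\geq 0$ and an
inverse temperature $\beta>0$, the energy of a vertex and the Gibbs measure on the leaves are
\[
X(x):=\sum_{k=1}^{|x|}\sigma_kG_{x_k},\qquad
\mu(x):=\frac{e^{\beta X(x)}}{\sum_{|y|=N}e^{\beta X(y)}}.
\]
When $\sigma_k=1$ for all $k$, $X$ is the branching random walk. As found by B.~Derrida and
H.~Spohn \cite{DS}, its Gibbs measure freezes at $\beta_c:=\sqrt{2\log 2}$. When
$\sigma_k^2=N\int_{(k-1)/N}^{k/N}a(s)\,ds$ for a bounded function $a\geq0$, $X$ is the
continuous random energy model (CREM) with profile $a$ of A.~Bovier and I.~Kurkova \cite{BK}.

L.~Addario-Berry and P.~Maillard \cite{AM} found the largest energy per generation that an
efficient algorithm can reach in the CREM, and asked when $\mu$ can be sampled. Let
$A(s):=\int_0^sa$, let $\hat A$ be the concave hull of $A$, and put
\[
\beta_G:=\beta_c\Big/\operatorname*{ess\,sup}_{\{A<\hat A\}}\sqrt a,
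\]
with $\beta_G=\infty$ if $A$ is concave. F.-H.~Ho \cite{Ho} proved that relative entropy
$o(N)$ can be achieved in polynomial time if $\beta\leq\beta_G$, and needs exponential time
if $\beta>\beta_G$. We work on the first side of this threshold.

We let $\beta$ and the $\sigma_k$ depend on $N$, and all limits are taken as $N\to\infty$.
Set
\[
b_k:=\frac{\beta\sigma_k}{\beta_c},\qquad \Delta_N:=\sum_{k=1}^{N-1}|b_{k+1}-b_k|.
\]
Generation $k$ is called \emph{frozen} if $b_k>1$.

\begin{Ass}\label{A1}
There is a constant $b^*\geq1$ such that $b_k\leq b^*$ for all $k$ and $N$, and
$k\mapsto b_k\vee1$ is non-increasing.
\end{Ass}

\noindent This holds for the branching random walk at any bounded $\beta$, and for the CREM
when $\beta\leq\beta_G$ (see the proof of Corollary \ref{C3}).

\subsection{Sampling with a budget of queries}

An \emph{algorithm} knows $\beta$ and $(\sigma_k)$ and has a source of randomness independent
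of $G$. At each step it chooses a vector $u\in\R^{\T\setminus\{e\}}$, as a measurable
function of this randomness and of the previous answers, and receives $\langle u,G\rangle$.
After a finite number $\tau$ of such queries it decides to stop and returns a leaf.
In \cite{AM,HM,Ho,LW} a query returns the energy $X(x)$ of one vertex, which is a special
case.

Let $\nu$ be the law of the returned leaf given $G$. We study
\[
\KL(\nu\|\mu):=\sum_{|x|=N}\nu(x)\log\frac{\nu(x)}{\mu(x)},\qquad
D_N(q):=\inf\big\{\E[\KL(\nu\|\mu)];\ \E[\tau]\leq q\big\},
\]
where the infimum is over algorithms and $\E$ averages over all the randomness. We write the
budget as $q=Ne^L$.

\begin{Ass}[The budget]\label{A2}
$L=L_N\to\infty$ and $(1+L\Delta_N)L^2\log L=o(N)$.
\end{Ass}

Let us describe what is known about this trade-off. For the branching random walk, F.-H.~Ho
and P.~Maillard \cite{HM} obtained relative entropy $\varepsilon N$ in linear time when
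$\beta<\beta_c$. They also showed that a vanishing relative entropy requires time
$e^{z\sqrt N}$, for some $z>0$, when $\beta>\beta_c$. For the CREM, H.~Lee and Q.~Wu
\cite{LW} gave polynomial-time samplers in total variation when
$\beta<\beta_c/\sup\sqrt a$. Between this value and $\beta_G$, the available guarantee is
the bound $o(N)$ of \cite{Ho}. Ho asks whether it can be improved to $o(N^\alpha)$ with
$\alpha<1$. Lee and Wu ask for the Pareto frontier between super-polynomial running time and
super-constant relative entropy.

The closest quantitative results concern optimization. A branching random walk in which only
the $e^L$ best particles are kept loses a speed of order $L^{-2}$, with an explicit constant.
This was predicted by \'E.~Brunet and B.~Derrida \cite{BD} and proved by J.~B\'erard and
J.-B.~Gou\'er\'e \cite{BG}, and A.~Legrand and P.~Maillard \cite{LM} treated inhomogeneous
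variances. R.~Pemantle \cite{Pe} bounded the cost of finding a nearly optimal path in terms
of a survival probability, whose asymptotics are due to N.~Gantert, Y.~Hu and Z.~Shi
\cite{GHS}.

\subsection{Subexponential budgets: the general result}

The function $z\mapsto\sqrt z\cot\sqrt z$ is a continuous decreasing bijection from
$(-\infty,\pi^2)$ to $\R$; it equals $1$ at $z=0$ and $y\coth y$ at $z=-y^2$. For
$\lambda\in\R$, let $\rho(\lambda)$ be the solution of $\sqrt z\cot\sqrt z=-\lambda$, and
define
\begin{equation}\label{phi}
J(\lambda):=\rho(\lambda)+\lambda^2,\qquad
\varphi(\lambda):=J(\lambda)-(\lambda_+)^2,
\end{equation}
where $\lambda_+=\lambda\vee0$. Both functions are continuous. Since
$J(\lambda)=y^2/\sinh^2y$ when $\rho(\lambda)=-y^2$, we have
\[
\varphi(-\infty)=0,\qquad\varphi(0)=\frac{\pi^2}{4},\qquad\varphi(+\infty)=\pi^2.
\]
In particular $\varphi$ is bounded and continuous on $[-\infty,\infty]$. Let
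\[
\F_N(L):=\frac{\log2}{L^2}\sum_{k=1}^N(b_k\vee1)\,\varphi\big(L(b_k-1)\big).
\]

\begin{theo}\label{Th}
Under Assumptions \ref{A1} and \ref{A2},
\[
D_N(Ne^L)=\F_N(L)+o(N/L^2).
\]
More precisely:
\begin{enumerate}[label=(\roman*)]
\item there is an algorithm which only queries energies of vertices, has $\E[\tau]\leq Ne^L$,
and satisfies $\E[\KL(\nu\|\mu)]\leq\F_N(L)+o(N/L^2)$;
\item uniformly over all algorithms with $\E[\tau]\leq Ne^L$,
\[
\E\big[\big(\F_N(L)-\KL(\nu\|\mu)\big)_+\big]=o(N/L^2).
\]
\end{enumerate}
\end{theo}

\noindent By (ii), the lower bound holds in probability as well as in mean.

\subsection{Subexponential budgets: examples}

We begin with the branching random walk at a fixed temperature.

\begin{coro}[\textbf{The frontier for the branching random walk}]\label{C1}
Let $\sigma_k=1$ for all $k$, fix $\beta\geq\beta_c$, and put
\[
K(\beta):=\frac{\beta}{\beta_c}\,\pi^2\log2\quad\text{if }\beta>\beta_c,\qquad
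K(\beta_c):=\frac{\pi^2\log2}{4}.
\]
If $L\to\infty$ and $L=o((N/\log N)^{1/2})$, then $D_N(Ne^L)\sim K(\beta)N/L^2$. In
particular, for all $\theta>0$ and $\alpha\in(0,1/2)$,
\[
D_N(N^{1+\theta})\sim\frac{K(\beta)}{\theta^2}\,\frac{N}{(\log N)^2},\qquad
D_N\big(e^{N^\alpha}\big)\sim K(\beta)\,N^{1-2\alpha}.
\]
\end{coro}

\noindent Thus, when $\beta\geq\beta_c$, no polynomial-time algorithm gains a power of $N$
over the bound of \cite{Ho}. The next example resolves the jump of $K$ at $\beta_c$.

\begin{coro}[\textbf{The critical window}]\label{C2}
Let $(\sigma_k)$ and $L$ be as in Corollary \ref{C1}, and let
$\beta=\beta_c(1+\lambda/L)$ with $\lambda\in\R$ fixed. Then
\[
\frac{L^2}{N}D_N(Ne^L)\longrightarrow\varphi(\lambda)\log2.
\]
\end{coro}

\begin{coro}[\textbf{Inhomogeneous variances}]\label{C3}
Consider the CREM with a profile $a$ such that $\sqrt a$ has bounded variation. Fix a finite
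$\beta\leq\beta_G$ and put $b(s):=\beta\sqrt{a(s)}/\beta_c$. If $L\to\infty$ and
$L=o((N/\log N)^{1/3})$, then
\[
\frac{L^2}{N}D_N(Ne^L)\longrightarrow
\pi^2\log2\int_0^1\Big(b(s)\un_{\{b(s)>1\}}+\frac14\un_{\{b(s)=1\}}\Big)ds.
\]
\end{coro}

\begin{remark}
The proof shows that $e^L$ queries per generation give access, essentially, to the paths
along which the potential $2|x|\log2-\beta_c\sum_kG_{x_k}$ never falls by more than $L$.
For $\beta>\beta_c$ the best such paths stay in a strip of width $L$, and $K(\beta)/L^2$ is
$\beta$ times the Brunet--Derrida correction. At $\beta_c$ the potential is free to rise,
because the loss of energy is compensated by entropy. The upper side of the strip is then
reflecting instead of absorbing, which gives the factor $1/4$. A factor of the same origin
was found by G.~Faraud, Y.~Hu and Z.~Shi \cite{FHS} for the maximal displacement of slow
biased walks on trees.
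\end{remark}

\subsection{Other budgets and temperatures}

Theorem \ref{Th} does not cover bounded $L$. Nor does it cover $L$ of order
$(N/\log N)^{1/2}$ or more for the branching random walk, or of order $(N/\log N)^{1/3}$ or
more for a non-constant profile. When the $b_k$ are bounded by a constant smaller than $1$,
it only says that $D_N(Ne^L)=o(N/L^2)$; this is the regime treated in \cite{LW}.

In Section \ref{S2} we reduce the theorem to two propositions and deduce the corollaries.
Section \ref{S3} proves the propositions: the sampler is constructed in subsection
\ref{SSampler}, and the bound for arbitrary algorithms is proved in subsection \ref{SLower}.
The letter $C$ denotes positive constants independent of $N$, which may change from line to
line.

\section{Proofs of the theorem and its corollaries}\label{S2}

\subsection{Proof of Theorem \ref{Th}}

Let $f(b):=(1+b^2)\log2$ for $b\leq1$ and $f(b):=2b\log2$ for $b\geq1$. We normalize the
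Gibbs weights by
\[
g(x):=\prod_{k=1}^{|x|}\exp\big(b_k\beta_cG_{x_k}-f(b_k)\big),\qquad Z:=\sum_{|x|=N}g(x),
\]
so that $\mu=g/Z$. The \emph{score} of an algorithm is the random variable
$\mathcal S:=\sum_{|x|=N}\nu(x)\log(g(x)/\nu(x))$. It satisfies
\begin{equation}\label{score}
\KL(\nu\|\mu)=\log Z-\mathcal S.
\end{equation}
The theorem rests on the following two estimates, both under Assumptions \ref{A1} and
\ref{A2}.

\begin{prop}\label{P1}
There is an algorithm which only queries energies of vertices and satisfies
\[
\E[\tau]\leq Ne^{L+o(L)},\qquad\E[\mathcal S]\geq-\F_N(L)-o(N/L^2).
\]
\end{prop}

\begin{prop}\label{P2}
We have $\E[(\log Z)_+]\leq b^*$. Moreover, uniformly over algorithms with
$\E[\tau]\leq Ne^L$,
\[
\E\big[\big(\mathcal S+\F_N(L)\big)_+\big]=o(N/L^2).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{Th}]
Assumption \ref{A2} is preserved when $L$ is multiplied by a constant $M>0$. Since
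$\log Z\geq\mathcal S$, Proposition \ref{P1} applied with $ML$ gives
$\E[\log Z]\geq-CN/(ML)^2-o(N/L^2)$, with $C$ independent of $M$. Letting $M\to\infty$ and
using the first assertion of Proposition \ref{P2}, we get
\begin{equation}\label{logZ}
\E\big[|\log Z|\big]=o(N/L^2).
\end{equation}
Part (ii) follows from \eqref{score}, \eqref{logZ} and Proposition \ref{P2}.

For (i), fix $\eta\in(0,1)$ and apply Proposition \ref{P1} with $(1-\eta)L$. For large $N$
the resulting algorithm has $\E[\tau]\leq Ne^L$, and its mean relative entropy is at most
$\F_N((1-\eta)L)+o(N/L^2)$. By continuity of $\varphi$ on $[-\infty,\infty]$, we have
$\sup_\lambda|\varphi((1-\eta)\lambda)-\varphi(\lambda)|\to0$ as $\eta\to0$. Hence
$(L^2/N)|\F_N((1-\eta)L)-\F_N(L)|\to0$ as $\eta\to0$, uniformly in $N$. We conclude by letting
$\eta$ tend to $0$ slowly with $N$.
\end{proof}

\subsection{Proofs of Corollaries \ref{C1} to \ref{C3}}

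\begin{proof}[Proof of Corollaries \ref{C1} and \ref{C2}]
Here $b_k=\beta/\beta_c$ and $\Delta_N=0$, so both assumptions hold. The quantity
$L(b_k-1)$ tends to $+\infty$ for fixed $\beta>\beta_c$, vanishes for $\beta=\beta_c$, and
equals $\lambda$ in Corollary \ref{C2}. The two particular budgets correspond to
$L=\theta\log N$ and $L=N^\alpha-\log N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
Let $a_c:=(\beta_c/\beta)^2$ and $\hat a:=\hat A'$. On each component of $\{A<\hat A\}$ we
have $a\leq a_c$ almost everywhere, and $\hat a$ is the mean of $a$ over the component, so
$\hat a\leq a_c$ there. Outside this set, $a=\hat a$ almost everywhere. Thus
$a\vee a_c=\hat a\vee a_c$ almost everywhere. Up to a null set, $a$ is therefore
non-increasing and larger than $a_c$ on an initial interval, and at most $a_c$ afterwards.
Averaging over the intervals $[(k-1)/N,k/N]$ gives Assumption \ref{A1}.

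The number $b_k$ lies between the infimum and the supremum of $b$ on $[(k-1)/N,k/N]$. Hence
$\Delta_N$ is bounded, which gives Assumption \ref{A2}. For the same reason,
$b_{\lceil sN\rceil}=b(s)+O(1/N)$ at every point $s$ where $b$ is differentiable, that is,
almost everywhere. At such a point $L(b_{\lceil sN\rceil}-1)$ tends to $+\infty$, $0$ or
$-\infty$ according to the sign of $b(s)-1$. The result follows from Theorem \ref{Th} by
dominated convergence.
\end{proof}

\section{Proofs of Propositions \ref{P1} and \ref{P2}}\label{S3}

Both propositions are proved block by block. By Assumption \ref{A2}, we can choose $T=T_N$
and $\delta=\delta_N\to0$ such that $n:=TL^2$ is an integer and
\begin{equation}\label{scales}
\log L=o(T),\qquad T=o(L),\qquad(1+L\Delta_N/\delta)\,n=o(N).
\end{equation}
In particular $n\leq L^3$ for large $N$, and $\log n=o(T)$.

The frozen generations form an initial interval of $\{1,\ldots,N\}$. We cut this interval and
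its complement into consecutive \emph{blocks} of length $n$, with at most one shorter block
in each. For a block $I$, let $\osc(I):=\max_Ib_k-\min_Ib_k$. We call $I$ \emph{regular} if
it has length $n$ and $\osc(I)\leq\delta/L$. Since $\sum_I\osc(I)\leq\Delta_N$,
\eqref{scales} gives
\begin{equation}\label{irregular}
\#\{\text{irregular blocks}\}=o(N/n),\qquad L\sum_I\osc(I)=o(N/L^2).
\end{equation}
So an error $O(T)$ on each irregular block and an error $o(T)$ on each regular block add up
to $o(N/L^2)$.

Let $\F(I)$ be the part of the sum $\F_N(L)$ indexed by $k\in I$; it is always $O(T)$. By
compactness, an estimate with error $o(T)$ holds uniformly over regular blocks as soon as it
holds along every sequence of regular blocks for which
\begin{equation}\label{subseq}
b_k\to b\in[0,b^*]\quad\text{and}\quad L(b_k-1)\to\lambda\in[-\infty,\infty],
\quad\text{uniformly in }k\in I.
\end{equation}
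Along such a sequence, $\F(I)=(b\vee1)\varphi(\lambda)T\log2+o(T)$.

When we work in the subtree descending from a vertex, we number its generations from that
vertex, and products such as $g(x)$ run over the generations of the subtree only. For a
sequence $c=(c_k)$ of non-negative numbers, let
\[
w_c(x):=\prod_{k=1}^{|x|}\exp\big(c_k\beta_cG_{x_k}-(1+c_k^2)\log2\big).
\]
Let $\Q_c$ be the law of independent Gaussian variables $G_1,G_2,\ldots$ of variance $1$ and
means $c_1\beta_c,c_2\beta_c,\ldots$ Since $\beta_c^2=2\log2$, exponential tilting gives the
usual many-to-one formula.

\begin{lemm}[many-to-one]\label{mto}
For every $j$ and every measurable $F\geq0$,
\[
\E\Big[\sum_{|x|=j}w_c(x)F(G_{x_1},\ldots,G_{x_j})\Big]=\int F(G_1,\ldots,G_j)\,d\Q_c.
\]
\end{lemm}

We next collect the random walk estimates. They are small deviation bounds in the manner of
A.~Mogul'ski\u{\i} \cite{Mo}; the Brownian computation behind (i) and (ii) goes back to
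H.~Taylor \cite{Ta}. For a path $(V_k)_{0\leq k\leq j}$ with $V_0=0$, write
$\overline V_k:=\max_{i\leq k}V_i$, and consider the events
\begin{align*}
\Gamma_0&:=\{V_k\geq-1\text{ and }\overline V_k-V_k\leq L\text{ for all }k\leq j\},\\
\Gamma_1&:=\{-1\leq V_k\leq L-1\text{ for all }k\leq j,\text{ and }V_j\leq1\}
\subset\Gamma_0.
\end{align*}

\begin{lemm}\label{walk}
Let $(V_k)_{k\leq j}$, $j\leq n$, have independent Gaussian increments with means $d_k$ and
variances $v_k\leq C$. Put $t:=L^{-2}\sum_{k\leq j}v_k$ and fix $\lambda\in\R$. The following
bounds are uniform in $j$ and in the walk, provided that the hypotheses hold uniformly.
\begin{enumerate}[label=(\roman*)]
\item If $d_k\leq-(\lambda+o(1))v_k/L$ for all $k$, and $L'=L+o(L)$, then
\[
\P\big(\overline V_k-V_k\leq L'\text{ for all }k\leq j\big)\leq e^{-J(\lambda)t/2+o(T)}.
\]
\item If $d_k\geq-(\lambda+o(1))v_k/L$ for all $k$, then
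$\P(\Gamma_0)\geq e^{-J(\lambda)t/2-o(T)}$.
\item If $v_k=2\log2$ and $d_k=d=O(L^{-2})$ for all $k$, then
\[
\P\big(\max_kV_k-\min_kV_k\leq L\big)\leq e^{-\pi^2t/2+o(T)},\qquad
\P(\Gamma_1)\geq e^{-\pi^2t/2-o(T)}.
\]
\end{enumerate}
\end{lemm}

\begin{proof}
Note that $t\leq CT$. Increasing the increments increases each $V_k$ and decreases each
$\overline V_k-V_k$. By this monotonicity and the continuity of $J$, we may assume in (i) and
(ii) that $d_k=-\lambda v_k/L$. Then $V/L$ is a Brownian motion $W$ with drift $-\lambda$,
observed on a grid of $[0,t]$ of mesh $O(L^{-2})$.

For $y\in[0,1)$, the process $Y_s:=(y\vee\sup_{u\leq s}W_u)-W_s$ is a Brownian motion with
drift $\lambda$, started at $y$ and reflected at $0$. We kill it at $1$. With
$\omega^2=\rho(\lambda)$, the real function
\[
h(y):=e^{-\lambda y}\,\frac{\sin(\omega(1-y))}{\omega}
\]
(extended by continuity if $\omega=0$) is positive on $[0,1)$ and satisfies
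\[
\tfrac12h''+\lambda h'=-\tfrac12J(\lambda)h,\qquad h'(0)=0,\qquad h(1)=0,\qquad h'(1)<0.
\]
The condition $h'(0)=0$ is the equation $\omega\cot\omega=-\lambda$. Thus $J(\lambda)/2$ is
the principal eigenvalue of the killed process, and $e^{J(\lambda)s/2}h(Y_s)$, stopped at the
killing time, is a martingale. Let $P_y(s)$ be the probability of survival up to time $s$.
The martingale and the eigenfunction expansion give, respectively,
\begin{equation}\label{BM}
P_y(s)\geq\frac{h(y)}{\max h}\,e^{-J(\lambda)s/2},\qquad P_0(s)\leq Ce^{-J(\lambda)s/2}.
\end{equation}

Survival up to time $t$ from $y=1-1/L$ implies $\Gamma_0$. Since $h(1-1/L)\geq1/(CL)$ and
$\log L=o(T)$, this proves (ii).

For (i), fix $s>0$. The grid contains at least $t/(s+o(1))-1$ consecutive pieces of duration
between $s$ and $s+o(1)$. By continuity of Brownian paths, the probability that $V$ has no
fall larger than $L'$ within a given piece is at most $P_0(s)+o(1)$. The pieces are
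independent, so \eqref{BM} bounds the probability in (i) by
$\exp(-J(\lambda)t/2+CT/s+o(T))$. Now let $s\to\infty$.

The first bound in (iii) is proved in the same way. The rescaled drift tends to $0$, and the
probability that a standard Brownian motion has range at most $1$ on $[0,s]$ is
$e^{-\pi^2s/2+o(s)}$.

For the second bound we may assume $j\geq1$, so that $L^2t>1$. Let $p_s$ be the transition
density of standard Brownian motion killed outside $(-1,L-1)$, and let
$\psi(y):=\sqrt{2/L}\,\sin(\pi(y+1)/L)$. By the Markov property at time $1$,
\[
\int_0^1p_{L^2t}(0,z)\,dz\geq\frac1C\int_0^1\!\!\int_0^1p_{L^2t-1}(y,z)\,dy\,dz
\geq\frac1C\Big(\int_0^1\psi\Big)^2e^{-\pi^2t/2}\geq\frac{e^{-\pi^2t/2}}{CL^3}.
\]
The middle inequality holds because all terms in the eigenfunction expansion of the double
integral are non-negative. Finally, on paths ending in $[0,1]$, the Cameron--Martin density
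of the drift is at least $\exp(-C|d|-Cd^2n)$, which tends to $1$.
\end{proof}

\subsection{The sampler}\label{SSampler}

A \emph{block sampler} for $I$ starts from a vertex in the generation preceding $I$. It
queries only the subtree $\T'$ formed by this vertex and its descendants with generation in
$I$, and returns a leaf of $\T'$. Its score is defined like $\mathcal S$, in $\T'$.

We run one block sampler for each block, starting each from the output of the previous one.
Both $g$ and $\nu$ then factorize over the blocks. The starting vertex of a block is
independent of the variables $G_x$ in the generations of that block. Therefore the mean score
of the resulting algorithm is the sum of the mean scores of the block samplers, and the same
is true of the mean number of queries.

\subsubsection{Choosing a leaf in a random subtree}

The first lemma is a form of an inequality familiar in variational inference
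\cite{CMD,NLRB}.

\begin{lemm}\label{resample}
Let $g$ be a positive function on a finite set, and let $\mathcal R$ be a non-empty random
subset with $p(x):=\P(x\in\mathcal R)>0$ for all $x$. Put
$\widehat Z:=\sum_{x\in\mathcal R}g(x)/p(x)$. Given $\mathcal R$, choose
$\xi=x\in\mathcal R$ with probability $g(x)/(p(x)\widehat Z)$. Then the law $\nu$ of $\xi$
satisfies
\[
\sum_x\nu(x)\log\frac{g(x)}{\nu(x)}\geq\E[\log\widehat Z].
\]
\end{lemm}

\begin{proof}
We have $\E[\widehat Z\nu(\xi)/g(\xi)]=\E[\sum_{x\in\mathcal R}\nu(x)/p(x)]=1$. Apply
Jensen's inequality to the logarithm.
\end{proof}

In the next lemma, $I$ is a block and $r=O(T)$ is an integer with $1\leq r<|I|$. The
quantities $g$, $w_c$ and $\Q_c$ in the hypotheses refer to a subtree spanning the last
$j:=|I|-r$ generations of $I$. We take $0\leq\Lambda\leq C/L^2$ and set, in such a subtree,
\[
V(x):=-\log w_c(x)-\Lambda|x|,\qquad\overline V(x):=\max_{k\leq|x|}V(x_k).
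\]
We view $\Gamma_0$ and $\Gamma_1$ as conditions on $(G_{x_1},\ldots,G_{x_j})$ through the path
$V_k=V(x_k)$.

\begin{lemm}\label{block}
Let $\Gamma\subset\Gamma_0$ with $\Q_c(\Gamma)>0$, let $B\geq1$ and let
$0<\gamma\leq e^{Cn}$. Suppose that
\begin{enumerate}[label=(\alph*)]
\item $\Q_c(\Gamma\mid G_1,\ldots,G_k)\leq Be^{\Lambda k}\Q_c(\Gamma)$ for $0\leq k\leq j$;
\item $g(x)\geq\gamma w_c(x)$ for every leaf $x$ satisfying $\Gamma$;
\item $2^r\geq Bn^2$.
\end{enumerate}
Then, for large $N$, there is a block sampler for $I$ which queries at most $e^{L+O(T)}$
vertices on average and has mean score at least
\[
\log\gamma+\log\Q_c(\Gamma)-C_0r,
\]
where $C_0$ depends only on $b^*$.
\end{lemm}

\begin{proof}
\emph{Construction.} Query the first $r$ generations of the block. From each of the $2^r$
vertices so reached, explore the descending subtree as follows. Put
\[
p(x):=\exp\big(-(\overline V(x)-L)_+\big),
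\]
which is non-increasing along paths. The root of the subtree is retained. Whenever a vertex
$z$ with $|z|<j$ is retained, query its two children, and retain each child $x$ independently
with probability $p(x)/p(z)$. Given $G$, a vertex $x$ is retained with probability $p(x)$.

Let $\mathcal R$ consist of all retained leaves together with the leftmost leaf $x^\circ$ of
$\T'$, which we also query. The inclusion probability of $x^\circ$ is $1$, and that of any
other leaf $x$ is $p(x)$. Choose the output as in Lemma \ref{resample}, with the weights $g$
of the whole block.

Since $p\leq e^{L-V}$, Lemma \ref{mto} gives $\E[\sum_{|x|=k}p(x)]\leq e^{L+\Lambda k}$. The
mean number of queries is therefore at most $C2^rne^{L+\Lambda n}=e^{L+O(T)}$.

\emph{Second moment.} In one of the subtrees, let
\[
H:=\sum_{|x|=j}\frac{w_c(x)}{p(x)}\,\un_{\{x\text{ is retained and satisfies }\Gamma\}}.
\]
Then $\E[H]=\Q_c(\Gamma)$. For $|z|=k$, let $q(z)$ be the value of
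$\Q_c(\Gamma\mid G_1,\ldots,G_k)$ at $(G_{z_1},\ldots,G_{z_k})$. Given $G$, two leaves
$x,x'$ with most recent common ancestor $z$ are both retained with probability
$p(x)p(x')/p(z)$. We sum over $z$ and use the independence of the two branches issued from
$z$, which gives
\[
\E[H^2]\leq\sum_{k=0}^j\E\Big[\sum_{|z|=k}\frac{w_c(z)^2q(z)^2}{p(z)}\Big].
\]
The term $k=j$ is the diagonal $x=x'$. If $q(z)>0$, then $V(z)\geq-1$ and
$\overline V(z)-V(z)\leq L$, because $\Gamma\subset\Gamma_0$. Hence
\[
\frac{w_c(z)}{p(z)}=\exp\big(-\Lambda k-V(z)+(\overline V(z)-L)_+\big)\leq e^{1-\Lambda k}.
\]
By (a), and since $\E[\sum_{|z|=k}w_c(z)q(z)]=\Q_c(\Gamma)$, we obtain
$\E[H^2]\leq3(j+1)B\,\Q_c(\Gamma)^2$. Call the subtree \emph{successful} if
$H\geq\Q_c(\Gamma)/2$. By the Paley--Zygmund inequality, this has probability at least
$1/(CBn)$.

\emph{The score.} The $2^r-1$ subtrees not containing $x^\circ$ are independent. By (c), the
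event $E$ that one of them is successful has probability at least $1-e^{-n/C}$. On $E$, let
$y$ be the root of the leftmost successful one. By (b),
\[
\widehat Z\geq g(y)\,\gamma\,\Q_c(\Gamma)/2,
\]
where $g(y)$ is the weight over the first $r$ generations of the block. The event $E$ and the
vertex $y$ are independent of the variables $G_x$ in these generations, so
$\E[\log g(y)\mid E]\geq-f(b^*)r$.

Outside $E$ we use $\widehat Z\geq g(x^\circ)$ and $\E[(\log g(x^\circ))^2]\leq Cn^2$. By the
Cauchy--Schwarz inequality, the contribution of this event to $\E[\log\widehat Z]$ is at
least $-o(1)$. As $\log(\gamma\Q_c(\Gamma))\leq Cn$, we conclude that
$\E[\log\widehat Z]\geq\log(\gamma\Q_c(\Gamma))-C_0r$. It remains to apply Lemma
\ref{resample} conditionally on $G$.
\end{proof}

\subsubsection{The three kinds of blocks}

\begin{lemm}\label{three}
In each of the following cases, there is a block sampler for $I$ which queries at most
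$e^{L+O(T)}$ vertices on average and has mean score at least the stated quantity.
\begin{enumerate}[label=(\roman*)]
\item If $b_k\leq1-M/L$ on $I$, where $M\geq0$ is fixed: $-C\varphi(-M)T-o(T)$, with $C$
independent of $M$.
\item If $I$ is regular and \eqref{subseq} holds with $\lambda\in\R$:
$-\varphi(\lambda)T\log2-o(T)$.
\item If $I$ is frozen:
$\displaystyle-\frac{\pi^2\log2}{L^2}\sum_{k\in I}b_k-L\,\osc(I)-o(T)$.
\end{enumerate}
\end{lemm}

\begin{proof}
In each case we find a number $B$ for which condition (a) of Lemma \ref{block} holds whatever
the value of $r$; this is possible because Lemma \ref{walk} is uniform. We then take
$r:=\lceil\log_2(Bn^2)\rceil$. If $|I|\leq r$, we return a fixed leaf instead. Its mean score
is at least $-f(b^*)r$, which is enough.

Under $\Q_c$, the increments of $V$ have means and variances
\[
d_k=(1-c_k^2)\log2-\Lambda,\qquad v_k=2c_k^2\log2.
\]

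(i) Take $c_k=b_k$, $\Lambda=0$ and $\Gamma=\Gamma_0$. Then $g=w_c$, so we can take
$\gamma=1$. We have $d_k\geq(1-b_k)v_k\geq Mv_k/L$ and $v_k\leq2\log2$. Since
$J(-M)=\varphi(-M)$, Lemma \ref{walk} (ii) gives $\Q_c(\Gamma_0)\geq1/B$ with
$\log B=\varphi(-M)T\log2+o(T)$. Condition (a) is then trivial, and Lemma \ref{block} gives
the claim.

(ii) Take $c_k=b_k$, $\Lambda=J(\lambda)\log2/L^2$ and $\Gamma=\Gamma_0$. Then
$v_k\to2\log2$ and $d_k=-(\lambda+o(1))v_k/L$. We apply Lemma \ref{walk} (ii) to the whole
path and Lemma \ref{walk} (i) to its last $j-k$ steps, and get
\begin{equation}\label{twosided}
\Q_c(\Gamma)\geq e^{-\Lambda j-o(T)},\qquad
\Q_c(\Gamma\mid G_1,\ldots,G_k)\leq e^{-\Lambda(j-k)+o(T)}.
\end{equation}
So (a) holds with $B=e^{o(T)}$, and $r=o(T)$. The ratio $g/w_c$ at the leaves is the constant
\[
\gamma=\exp\Big(\log2\sum_{k\leq j}\big((b_k-1)_+\big)^2\Big)
=\exp\big((\lambda_+)^2T\log2+o(T)\big).
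\]
The claim follows from Lemma \ref{block} and \eqref{phi}.

(iii) Take $c_k=1$, $\Lambda=\pi^2\log2/L^2$ and $\Gamma=\Gamma_1$. Lemma \ref{walk} (iii)
gives \eqref{twosided} again, so $B=e^{o(T)}$ and $r=o(T)$. Since $f(b_k)=2b_k\log2$, a
summation by parts gives, for a leaf $x$,
\begin{align*}
\log\frac{w_c(x)}{g(x)}&=\sum_{k\leq j}(b_k-1)(V_k-V_{k-1}+\Lambda)\\
&=\Lambda\sum_{k\leq j}(b_k-1)+(b_j-1)V_j+\sum_{k<j}(b_k-b_{k+1})V_k.
\end{align*}
The sequence $(b_k)$ is non-increasing on $I$, and on $\Gamma_1$ we have $V_k\leq L$ and
$V_j\leq1$. Thus (b) holds with
\[
\log\gamma=-\Lambda\sum_{k\leq j}(b_k-1)-b^*-L\,\osc(I).
\]
Adding $\log\Q_c(\Gamma_1)\geq-\Lambda j-o(T)$ gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
On an irregular block we use Lemma \ref{three} (iii) if the block is frozen, and (i) with
$M=0$ otherwise. The mean score is at least $-CT-L\,\osc(I)$. By \eqref{irregular}, these
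blocks contribute at least $-o(N/L^2)$ in total.

On regular blocks, a mean score of at least $-\F(I)-o(T)$ can be achieved. Indeed, it is
enough to check this along a sequence satisfying \eqref{subseq}. If $\lambda\in\R$, then
$b=1$ and we use (ii). If $\lambda=+\infty$, the block is frozen and
$L\,\osc(I)\leq\delta$, so we use (iii). If $\lambda=-\infty$, we use (i) with $M$
arbitrarily large and recall that $\varphi(-\infty)=0$.

Summing over the blocks gives the bound on $\E[\mathcal S]$. There are at most $N$ blocks and
$T=o(L)$, so $\E[\tau]\leq Ne^{L+o(L)}$.
\end{proof}

\subsection{The score of an arbitrary algorithm}\label{SLower}

\subsubsection{Steep segments}

A \emph{segment} of length $\ell$ is a set $s$ of $\ell$ consecutive non-root vertices on a
path from the root to a leaf. Put
\[
U(s):=\sum_{x\in s}(2\log2-\beta_cG_x).
\]
The hardness results of \cite{AM,HM} rest on the fact that segments with very negative $U$
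are hard to find. We need a version which loses no factor $N$ and allows linear queries. As
in lower bounds for adaptive sensing \cite{ACD}, we obtain it by bounding the total
information carried by one query.

\begin{lemm}\label{steep}
There is an absolute constant $C$ such that, for every algorithm, every $\ell\geq1$ and every
$h\geq1$, the mean number of segments $s$ of length $\ell$ which lie on the path to the output
and satisfy $U(s)\leq-h$ is at most $Ce^{-h}(\E[\tau]+N)$.
\end{lemm}

\begin{proof}
When the algorithm stops, let it also query the $N$ variables $G_x$ on the path to its
output. Discard the queries which lie in the span of earlier ones, and orthonormalize the
others. This gives orthonormal vectors $u_1,\ldots,u_{\bar\tau}$, where
$\bar\tau\leq\tau+N$ is a stopping time bounded by the dimension. Each $u_i$ is determined by
the internal randomness and the earlier answers. Given these, $\langle u_i,G\rangle$ is a
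standard Gaussian variable.

For a segment $s$ of length $\ell$, with indicator vector $\un_s$, put
\[
R_s:=\sum_{i\leq\bar\tau}\langle\un_s,u_i\rangle^2,\qquad
M_s:=\exp\Big(\beta_c\sum_{i\leq\bar\tau}\langle\un_s,u_i\rangle\langle u_i,G\rangle
-R_s\log2\Big).
\]
By optional stopping, $\E[M_s]=1$ and $\E[\log M_s]=-\E[R_s]\log2$. Since
$\sqrt y\geq1+\frac12\log y$,
\[
\E\big[(\sqrt{M_s}-1)^2\big]=2-2\,\E\big[\sqrt{M_s}\big]\leq\E[R_s].
\]
If $s$ lies on the path to the output, then $\un_s$ is in the span of the $u_i$, and so
$M_s=2^\ell e^{-U(s)}$. If moreover $U(s)\leq-h$, then $M_s\geq2^\ell e^h\geq4$, and hence
$(\sqrt{M_s}-1)^2\geq2^\ell e^h/4$. By Markov's inequality, the mean number in the statement
is at most $4\cdot2^{-\ell}e^{-h}\,\E[\sum_sR_s]$.

Let $s(i)$ be the $i$-th vertex of $s$, counted from the end nearest to the root. A given
vertex is equal to $s(i)$ for at most $2^{\ell-i}$ segments. For a unit vector $u$,
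Minkowski's inequality gives
\[
\Big(\sum_s\langle\un_s,u\rangle^2\Big)^{1/2}
\leq\sum_{i=1}^\ell\Big(\sum_su(s(i))^2\Big)^{1/2}
\leq\sum_{i=1}^\ell2^{(\ell-i)/2}\leq3\cdot2^{\ell/2}.
\]
Thus $\sum_sR_s\leq9\cdot2^\ell\bar\tau$, and the lemma follows.
\end{proof}

\subsubsection{The penalized partition function}

We use the standard fractional moment bound for hierarchical models; see \cite{GS} for
variational bounds of this form.

\begin{lemm}\label{fractional}
Split $\{1,\ldots,N\}$ into consecutive intervals $I_1,\ldots,I_p$, and let
$0<m_1\leq\cdots\leq m_p\leq1$. For a leaf $x$, let $\tilde g(x)=\prod_i\tilde g_i(x)$, where
$\tilde g_i(x)$ is a fixed positive function of $(G_{x_k})_{k\in I_i}$. Put
\[
\Theta_i:=\frac1{m_i}\log\Big(2^{|I_i|}\,\E\big[\tilde g_i(x)^{m_i}\big]\Big),\qquad
\tilde Z:=\sum_{|x|=N}\tilde g(x),
\]
and assume that the $\Theta_i$ are finite. Then
$\E[(\log\tilde Z-\sum_i\Theta_i)_+]\leq1/m_1$.
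\end{lemm}

\begin{proof}
Write $\|Y\|_m:=\E[Y^m]^{1/m}$, which is non-decreasing in $m$. Let $\tilde Z_i$ be the sum
of $\tilde g_i\cdots\tilde g_p$ over the leaves descending from a given vertex in the
generation preceding $I_i$. Put $\tilde Z_{p+1}:=1$ and $m_{p+1}:=1$. By subadditivity of
$y\mapsto y^{m_i}$ and independence,
\[
\|\tilde Z_i\|_{m_i}\leq e^{\Theta_i}\|\tilde Z_{i+1}\|_{m_i}
\leq e^{\Theta_i}\|\tilde Z_{i+1}\|_{m_{i+1}}.
\]
Hence $Y:=\tilde Z\exp(-\sum_i\Theta_i)$ satisfies $\E[Y^{m_1}]\leq1$. Finally,
$(\log Y)_+\leq Y^{m_1}/m_1$.
\end{proof}

For a single generation with parameter $b$, the factor of $g$ and an exponent $m$, the
quantity $\Theta_i$ equals $\vartheta(b,m):=(m^{-1}+mb^2)\log2-f(b)$. In particular,
\begin{equation}\label{theta}
\vartheta(b,1)=0\quad\text{if }b\leq1,\qquad
\vartheta(b,m)=\frac{(mb-1)^2}{m}\log2\quad\text{if }b\geq1.
\end{equation}

\begin{proof}[Proof of Proposition \ref{P2}]
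Apply Lemma \ref{fractional} to $g$, with single generations as intervals and
$m_k=1/(b_k\vee1)$. These exponents are non-decreasing by Assumption \ref{A1}, and all the
$\Theta_k$ vanish by \eqref{theta}. This gives $\E[(\log Z)_+]\leq b^*$.

Now consider an algorithm with $\E[\tau]\leq Ne^L$, and let $L':=L+9\log L$. For a leaf $x$,
let $\mathcal N(x)$ be the number of regular blocks within which the path to $x$ contains a
segment $s$ with $U(s)<-L'$. Set
\[
\tilde g(x):=g(x)e^{-n\mathcal N(x)},\qquad\tilde Z:=\sum_{|x|=N}\tilde g(x).
\]
By Jensen's inequality, $\sum_x\nu(x)\log(\tilde g(x)/\nu(x))\leq\log\tilde Z$, that is,
\begin{equation}\label{variational}
\mathcal S\leq\log\tilde Z+n\sum_x\nu(x)\mathcal N(x).
\end{equation}
We sum the bound of Lemma \ref{steep} over $\ell\leq n$ and use $n\leq L^3$. The mean of the
last term in \eqref{variational} is then at most
\begin{equation}\label{penalty}
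Cn^2e^{-L'}Ne^L\leq CN/L^3.
\end{equation}

It remains to bound $\log\tilde Z$. Fix $\lambda_0>0$. We apply Lemma \ref{fractional} to
$\tilde g$, taking as intervals the regular blocks and the single generations of the
irregular blocks. To an interval whose first generation is $k$ we give the exponent
\[
m:=1\wedge\frac{1+\lambda_0/L}{b_k\vee1}.
\]
These exponents are non-decreasing and at least $1/b^*$. By \eqref{theta}, a single generation
contributes at most $C\lambda_0^2/L^2$. By \eqref{irregular}, all the single generations
together contribute $o(N/L^2)$.

Consider a regular block $I$, along a sequence satisfying \eqref{subseq}, and put
$c_k:=mb_k$. By Lemma \ref{mto}, its contribution $\Theta(I)$ satisfies
\begin{equation}\label{ThetaI}
\Theta(I)\leq\sum_{k\in I}\vartheta(b_k,m)
+\frac1m\log\Big(\Q_c\big(\overline V_k-V_k\leq L'\text{ for all }k\leq n\big)+e^{-mn}\Big),
\end{equation}
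where now $V_k:=\sum_{i\leq k}(2\log2-\beta_cG_i)$. Under $\Q_c$, the increments of this walk
have variance $v_k=2\log2$ and mean $d_k=-(c_k-1)v_k$.

If $\lambda=-\infty$, then $m=1$ and the first sum in \eqref{ThetaI} vanishes, so
$\Theta(I)\leq o(1)$.

If $\lambda>-\infty$, put $\lambda':=\lambda\wedge\lambda_0$. Since
$\osc(I)\leq\delta/L$, we have $L(c_k-1)\to\lambda'$ uniformly on $I$, and
$1/m\to b\vee1$. By \eqref{theta}, the first sum in \eqref{ThetaI} is
$(b\vee1)(\lambda'_+)^2T\log2+o(T)$. By Lemma \ref{walk} (i), and since $n/T\to\infty$, the
second term is at most $-(b\vee1)J(\lambda')T\log2+o(T)$.

In both cases,
\[
\Theta(I)\leq-(b\vee1)\,\varphi(\lambda\wedge\lambda_0)\,T\log2+o(T)
\leq-\F(I)+\varepsilon(\lambda_0)T+o(T),
\]
where
$\varepsilon(\lambda_0):=b^*\sup_{\lambda\geq\lambda_0}|\varphi(\lambda)-\varphi(\lambda_0)|$.
This bound is therefore uniform over the regular blocks, of which there are at most $N/n$.
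Summing and applying Lemma \ref{fractional}, we obtain
\[
\E\big[\big(\log\tilde Z+\F_N(L)\big)_+\big]\leq\big(\varepsilon(\lambda_0)+o(1)\big)N/L^2.
\]
Since $\varepsilon(\lambda_0)\to0$ as $\lambda_0\to\infty$, the left-hand side is
$o(N/L^2)$. Together with \eqref{variational} and \eqref{penalty}, this proves the
proposition.
\end{proof}

\end{document}
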